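\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{\textbf{A one-to-one phenomenological description of environment dependent growths}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{center}
{\bf Abstract}
\end{center}
Logistic and environment dependent West-type growths are known to share one phenomenological description, the class U2, and to differ only in its coefficients. We extend this identity to all growths with a decreasing specific growth rate and to every class U$N$. Let the initial size and the initial specific growth rate be given. Then any $N$ further measurements with positive and decreasing mean specific growth rates, taken at arbitrary times, lie on exactly one curve of U$N$. The map from the coefficients to the measurements is a real-analytic diffeomorphism. The same is proved when one of the measurements is the saturation level allowed by the environment, and for the extended classes that describe involution. When the initial rate is unknown, $N+2$ measurements still determine at most one curve, and U2 is the highest class in which such a curve always exists. The worst-case error of U$N$ in describing an increasing log-concave growth curve is shown to be of exact order $N^{-2}$. Finally, we bound the error of the predicted carrying capacity and give a condition that fixes its sign.

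\section{Introduction}
Growth curves of very different origin often resemble one another, and the scheme of phenomenological universalities of Castorina, Delsanto and Guiot \cite{Castorina} sorts them without reference to a mechanism. The rate at which the specific growth rate $a$ falls is written as a function $\varphi(a)$, and the class U$N$ is obtained when $\varphi$ is a polynomial of degree at most $N$. The class U1 gives the Gompertz law \cite{Gompertz}. The class U2 gives the law of West, Brown and Enquist \cite{West}, and more generally the curves of Richards \cite{Richards}. An equation for U3 is also derived in \cite{Castorina}, and a constant term in $\varphi$ produces the involuted Gompertz function \cite{Molski}.

The environment can enter this description through the initial conditions, as de Vladar pointed out \cite{Vladar}. Biswas and Poria \cite{BP} took the initial rate $a_0=q(1-1/K)$, where $K$ measures the environment. Their main result is that logistic growth and environment dependent West-type growth both follow from $\varphi=b_1a+b_2a^2$, with $b_2=-1$ and $b_2=1/4$ respectively. They also recovered the involuted Gompertz function from $\varphi=b_0+b_1a$.

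These results begin with a particular law and find its coefficients. They do not say which growths a class can describe, or whether an observed growth fixes the coefficients. Part of the second question is answered by work on identifiability. The parameters of the Gompertz and Richards laws are determined by an entire noise-free curve \cite{Liyanage}. For an analytic model with $r$ parameters, a generic set of $2r+1$ experiments separates all distinguishable parameter values \cite{Sontag}. Under a rank condition, $r$ generic or closely spaced observations determine the parameters locally \cite{Petrica}. None of these results tells which data can be fitted, and none gives global uniqueness from $r$ observations at arbitrary times.

Here both questions are answered for every $N$. Theorem 1 shows that the coefficients of U$N$ are in one-to-one correspondence with all records of $N$ measurements whose mean specific growth rates are positive and decreasing. Thus any two such records are phenomenologically identical in the sense of \cite{BP}: they have the same description and differ only in its coefficients. Logistic and West-type growths are two members of the case $N=2$.

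The tools have classical origins. Counting intersections by Rolle's theorem is standard for Chebyshev systems and unisolvent families \cite{KS,Tornheim} and for solutions of differential equations \cite{Khovanskii}. Giving weight two to interior points and weight one to end points, as we do in Lemma 2, comes from the theory of canonical representations \cite{KS,KN}. The closest global result known to us is the parametrization of moment sequences by rational densities due to Byrnes and Lindquist \cite{BL}. The element of time $da/\varphi(a)$ is such a density. Our data are not its moments against fixed functions, however, since the values of $a$ at the times of measurement are unknown, and a separate argument is needed.

In Sec.~2 we set up the description and prove the correspondence. Sec.~3 applies it to the class U2, to an unknown initial rate, to the approximation of whole curves and to the prediction of the carrying capacity. Sec.~4 contains the conclusions.

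\section{The phenomenological description}
In nondimensional variables, the size $y$ and the specific growth rate $a$ obey
\begin{equation}\label{sys}
\frac{dy}{d\tau}=ay,\qquad \frac{da}{d\tau}=-\varphi(a),\qquad y(0)=1,\quad a(0)=a_0 .
\end{equation}
We write $x=\ln y$, so that $x'=a$. The class U$N$, for $N\ge1$, is defined by
\begin{equation}
\varphi(a)=b_1a+\dots+b_Na^N=a\,\psi(a),\qquad a_0>0,
\end{equation}
with arbitrary real coefficients. Since $a_0$ is any positive number, the environment dependent initial condition of \cite{BP} and the condition $a_0=1$ of \cite{Castorina} are both included. In the \emph{extended class} of order $N$, a constant $b_0$ is added to $\varphi$ and $a_0$ may be any real number.

A solution of the equation for $a$ is either constant or strictly monotone. We call a growth \emph{decelerating} if $\varphi(a_0)>0$. Then $a$ decreases strictly and $\varphi(a(\tau))>0$ for as long as the solution exists. The word refers to the specific rate, so sigmoidal curves $y(\tau)$ are included.

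In U$N$, a decelerating solution exists for all $\tau\ge0$, remains positive, and tends to the largest zero of $\varphi$ in $[0,a_0)$. From (\ref{sys}),
\begin{equation}\label{xint}
x(\tau)=\int_{a(\tau)}^{a_0}\frac{da}{\psi(a)} .
\end{equation}
The reciprocal of a polynomial is not integrable at a zero. Hence $y$ has a finite saturation level $y_\infty$ exactly when $\psi>0$ on $[0,a_0]$, and then
\begin{equation}\label{Lint}
L:=\ln y_\infty=\int_0^{a_0}\frac{da}{\psi(a)} .
\end{equation}

Now fix times $0=\tau_0<\tau_1<\dots<\tau_N=T$, where $T=\infty$ is allowed. Put $x_j=x(\tau_j)$, and for finite $\tau_j$ put
\begin{equation}
d_j=\frac{x_j-x_{j-1}}{\tau_j-\tau_{j-1}} .
\end{equation}
This is the mean of $a$ over $I_j=(\tau_{j-1},\tau_j)$. Knowing the $d_j$ is equivalent to knowing the sizes $y(\tau_j)$. For a decelerating growth the $d_j$ must decrease. Our main result is that the obvious inequalities are the only constraints.

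\begin{theorem}
Fix $N\ge1$, $a_0$ and the times $\tau_j$. Each of the following maps from coefficients to data is a real-analytic diffeomorphism from $P$ onto $D$.
\begin{itemize}
\item[(A)] \emph{Growth over a finite time.} Here $T<\infty$, $P$ is the half-space of all $(b_1,\dots,b_N)$ with $\varphi(a_0)>0$, and $D$ is the set of all $(d_1,\dots,d_N)$ with
\[ a_0>d_1>\dots>d_N>0 . \]
\item[(B)] \emph{Growth to a prescribed saturation level.} Here $T=\infty$, $P$ is the set of all $(b_1,\dots,b_N)$ with $\psi>0$ on $[0,a_0]$, and $D$ is the set of all $(d_1,\dots,d_{N-1},L)$ with
\[ a_0>d_1>\dots>d_{N-1}>0,\qquad L>x_{N-1} . \]
\item[(C)] \emph{Growth with possible involution.} Here $T<\infty$, $P$ is the set of all $(b_0,\dots,b_N)$ for which $\varphi(a_0)>0$ and the solution exists on $[0,T]$, and $D$ is the set of all $(d_1,\dots,d_N,a(T))$ with
\[ a_0>d_1>\dots>d_N>a(T) . \]
\end{itemize}
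\end{theorem}

In each case $P$ is open and nonempty, $D$ is open and convex, and the two have the same dimension. The map is analytic, by the analytic dependence of solutions on parameters and by (\ref{Lint}). It takes values in $D$ because $a$ decreases strictly, and is positive in cases (A) and (B). The proof that it is a diffeomorphism rests on two lemmas.

\begin{lemma}
Let $a'=-\varphi(a)$ and $\tilde a'=-\tilde\varphi(\tilde a)$, where $\varphi$ and $\tilde\varphi$ are continuous and are positive along the respective solutions. If $a=\tilde a$ at times $s_0<s_1<\dots<s_k$, then $\varphi-\tilde\varphi$ has a zero in each of the $k$ disjoint intervals $(a(s_i),a(s_{i-1}))$.
\end{lemma}
\begin{proof}
Both solutions cross the $i$-th interval in the time $s_i-s_{i-1}$. So the integrals of $1/\varphi$ and $1/\tilde\varphi$ over that interval are equal, and the integrands agree at an interior point.
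\end{proof}

The second lemma is the main step. When the coefficients become large, $a(\tau)$ degenerates into a staircase. We show that a polynomial of degree $N$ has too few zeros to support a staircase with data in $D$.

\begin{lemma}
Let $\varphi_k$ be a sequence in $P$ whose data converge to a point of $D$. Then the coefficients of the $\varphi_k$ are bounded.
\end{lemma}
\begin{proof}
Let $\lambda_k$ be the largest modulus of a coefficient of $\varphi_k$, and suppose that $\lambda_k\to\infty$ along a subsequence. Passing to a further subsequence, $\omega_k=\varphi_k/\lambda_k$ converges to a nonzero polynomial $\omega$ of degree at most $N$. In cases (A) and (B), $\omega(0)=0$. Let $Z$ be the number of real zeros of $\omega$, counted with multiplicity. We shall prove $Z\ge N+1$, which is impossible.

Below, $d_j$, $x_j$ and $L$ denote the limiting data. Put $\ell=0$ in cases (A) and (B), and $\ell=\lim a_k(T)$ in case (C).

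\emph{The limiting staircase.} The rates $a_k$ are monotone and uniformly bounded. By Helly's selection theorem we may assume that they converge pointwise on $[0,T)$ to a nonincreasing function $a$ with values in $[\ell,a_0]$. By bounded convergence, $a$ has the mean $d_j$ on every bounded interval $I_j$. Moreover $\omega_k(a_k)>0$, and
\begin{equation}
\int_0^T\omega_k(a_k(\tau))\,d\tau=\frac{a_0-a_k(T)}{\lambda_k}\longrightarrow0 ,
\end{equation}
where $a_k(\infty)=0$ in case (B). Fatou's lemma gives $\omega(a(\tau))=0$ almost everywhere. Since $a$ is monotone, it is a step function whose steps lie at zeros of $\omega$. In case (B), Fatou's lemma also gives $\int_0^\infty a\,d\tau\le L$, so $a=0$ for large $\tau$.

Extend $a$ by the value $a_0$ for $\tau<0$ and, if $T<\infty$, by the value $\ell$ for $\tau>T$. Let
\[ a_0=u_0>u_1>\dots>u_m=\ell \]
be the steps of the extended function, and let $\sigma_1<\dots<\sigma_m$ be the times of its jumps. These are finite and lie in $[0,T]$. Put $\varepsilon_0=1$ if $\sigma_1=0$ and $\varepsilon_1=1$ if $\sigma_m=T$, and let each be $0$ otherwise. In case (B), $\varepsilon_1=0$.

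\emph{Counting zeros.} We claim that
\begin{equation}\label{zeros}
Z\ge 2m-\varepsilon_0-\varepsilon_1 .
\end{equation}
The values $u_1,\dots,u_{m-1}$ are taken on subintervals of $(0,T)$, so they are zeros of $\omega$. The same holds for $u_0$ if $\varepsilon_0=0$, and for $u_m$ if $\varepsilon_1=0$. Each $\omega_k$ is positive on the range of $a_k$. Therefore $\omega\ge0$ on $[\ell,a_0]$, except possibly in case (A) with $\varepsilon_1=1$. Outside that exception $u_1,\dots,u_{m-1}$ are at least double zeros, and (\ref{zeros}) follows.

In the exceptional case we have $m\ge2$, because $d_1<a_0$, and $\omega\ge0$ on $[u_{m-1},a_0]$. Then $u_1,\dots,u_{m-2}$ are at least double zeros, while $u_{m-1}$ and $0$ are two further distinct zeros. This again gives (\ref{zeros}).

In case (B) the zero $u_m=0$ has been counted once. So if $\omega'(0)=0$ in that case, the bound improves to
\begin{equation}\label{zeros2}
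Z\ge 2m-\varepsilon_0+1 .
\end{equation}

\emph{Counting jumps.} Consider the $N+1$ windows
\[
W_0=[0,\tau_1),\qquad W_j=(\tau_{j-1},\tau_{j+1})\ \ (1\le j\le N-1),\qquad W_N=(\tau_{N-1},T],
\]
omitting the point $T$ if it is infinite. Every time lies in at most two windows, and the times $0$ and $T<\infty$ lie in only one. Hence at most $2m-\varepsilon_0-\varepsilon_1$ windows contain a jump.

Let $T<\infty$. If $W_0$ contained no jump, we would have $d_1=a_0$. If $W_j$ contained none for some $1\le j\le N-1$, we would have $d_j=d_{j+1}$. If $W_N$ contained none, we would have $d_N=\ell$. The definition of $D$ excludes all of these. Thus $N+1\le2m-\varepsilon_0-\varepsilon_1\le Z$.

Let $T=\infty$. The bounded windows $W_0,\dots,W_{N-2}$ contain jumps for the same reasons. So does $W_{N-1}$: for $N=1$ it contains $\sigma_1$, and for $N\ge2$ the alternative is $a=0$ on $W_{N-1}$, which gives $d_{N-1}=0$. Hence $N\le2m-\varepsilon_0$. If $\omega'(0)=0$, then (\ref{zeros2}) gives $Z\ge N+1$.

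It remains to treat $T=\infty$ with $\omega'(0)>0$. There are then constants $c,\eta>0$ such that $\psi_k\ge c\lambda_k$ on $[0,\eta]$ for large $k$. Suppose that $W_N$ contains no jump, so that $a=0$ on $W_N$. Fix $\tau>\tau_{N-1}$. Then $a_k(\tau)\to0$ and $x_k(\tau)\to x_{N-1}$. By (\ref{xint}) and (\ref{Lint}),
\[
0\le L_k-x_k(\tau)=\int_0^{a_k(\tau)}\frac{da}{\psi_k(a)}\le\frac{\eta}{c\lambda_k}\longrightarrow0 .
\]
This gives $L=x_{N-1}$, which is excluded. So all $N+1$ windows contain a jump, and $N+1\le2m-\varepsilon_0\le Z$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
\emph{The map is injective.} Let $\varphi$ and $\tilde\varphi$ have the same data. Then $x-\tilde x$ vanishes at $\tau_0,\dots,\tau_N$, as a limit if $\tau_N=\infty$. Rolle's theorem gives times $s_j\in I_j$, $1\le j\le N$, at which $a=\tilde a$. The rates also agree at $s_0=0$. By Lemma 1, $\varphi-\tilde\varphi$ has $N$ distinct zeros in $(a(s_N),a_0)$. In cases (A) and (B) these are positive, and $0$ is a further zero. In case (C) the rates also agree at $T>s_N$, and Lemma 1 supplies a further zero. A polynomial of degree at most $N$ with $N+1$ zeros vanishes, so $\varphi=\tilde\varphi$.

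\emph{Its Jacobian is nonsingular.} Let $\delta\varphi$ be a variation of the polynomial, and let $\delta a$ and $\delta x$ be the resulting first variations. They satisfy $\delta x'=\delta a$ and $\delta a'=-\varphi'(a)\,\delta a-\delta\varphi(a)$, and both vanish at $\tau=0$. The function $w=\delta a/\varphi(a)$ therefore obeys
\begin{equation}\label{w}
\frac{dw}{d\tau}=-\frac{\delta\varphi(a)}{\varphi(a)},\qquad w(0)=0 .
\end{equation}
In case (B), write $\delta\varphi=a\,\delta\psi$. Differentiating (\ref{xint}) gives
\[
\delta x(\tau)=-\int_{a(\tau)}^{a_0}\frac{\delta\psi}{\psi^2}\,da-a(\tau)w(\tau).
\]
Since $\psi$ has a positive minimum on $[0,a_0]$, $a$ decays exponentially, and $w=O(\tau)$ by (\ref{w}). Hence $\delta x(\tau)\to\delta L$ as $\tau\to\infty$.

Suppose now that the variation of the data is zero. In all three cases $\delta x$ vanishes at $\tau_0,\dots,\tau_N$. So $w$ vanishes at $0$ and at a point of each $I_j$, and in case (C) also at $T$. By Rolle's theorem and (\ref{w}), $\delta\varphi$ has $N$ distinct positive zeros in cases (A) and (B), besides the zero at $0$. In case (C) it has $N+1$ distinct zeros. Hence $\delta\varphi=0$. By the inverse function theorem, the map is an analytic diffeomorphism onto an open subset of $D$.

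\emph{Its image is closed in $D$.} Let the data of $\varphi_k\in P$ converge to a point of $D$. By Lemma 2 we may assume that $\varphi_k\to\varphi$, and then $\varphi(a_0)\ge0$.

In cases (A) and (C), the $a_k$ stay in a fixed compact interval on $[0,T]$. By continuous dependence, the solution for $\varphi$ exists on $[0,T]$ and has the limiting data. If $\varphi(a_0)$ were zero we would have $d_1=a_0$. So $\varphi\in P$.

In case (B), $\psi\ge0$ on $[0,a_0]$, and Fatou's lemma gives $\int_0^{a_0}da/\psi\le L<\infty$. So $\psi$ has no zero in $[0,a_0]$ and $\varphi\in P$. By continuity it has the limiting data.

The image is thus nonempty, open and closed in the connected set $D$, and it equals $D$.
\end{proof}

\section{Discussions}
We first return to logistic and West-type growths. Take $N=2$ in case (B), fix $a_0$ and $y_\infty>1$, and write $b_2=\theta$. Equation (\ref{Lint}) gives
\begin{equation}
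b_1=\frac{\theta a_0}{y_\infty^{\theta}-1},\qquad \theta\in\mathbb R,
\end{equation}
with $b_1=a_0/\ln y_\infty$ at $\theta=0$. For $\theta=-1$ this reads $a_0=b_1(1-1/y_\infty)$, the initial condition of \cite{BP} with $K=y_\infty$.

By Theorem 1, for each $\tau>0$ the map $\theta\mapsto y(\tau)$ is a bijection of $\mathbb R$ onto the whole interval
\[ 1<y(\tau)<\min\{e^{a_0\tau},\,y_\infty\} . \]
So these curves never meet for $0<\tau<\infty$. Their order is that near $\tau=0$, where it is decided by $\varphi(a_0)=a_0^2\theta/(1-y_\infty^{-\theta})$. This quantity increases with $\theta$, so $y(\tau)$ decreases with $\theta$. For equal initial rates and equal saturation levels, the logistic curve lies above the Gompertz curve, which lies above the West-type curve. A single measurement at any time separates them.

Case (C) with $N=1$ is the class of the involuted Gompertz function. For general $N$ the $d_j$ may change sign, so growth followed by regression is covered to every order. Replacing $x$, $a$ and $\varphi(a)$ by $-x$, $-a$ and $-\varphi(-a)$ gives the corresponding theorem for increasing rates.

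The initial rate is not always measured. In the next theorem $y(0)>0$ and $a(0)>0$ are free, so that a curve of U$N$ has $N+2$ parameters.

\begin{theorem}
\begin{itemize}
\item[(i)] Two distinct decelerating curves of U$N$ have at most $N+1$ common points, and this number is attained.
\item[(ii)] Fix finite times $0=\tau_0<\dots<\tau_{N+1}$. If $N\le2$, every record with $d_1>\dots>d_{N+1}>0$ lies on exactly one curve of U$N$. If $N\ge3$, some such records lie on none.
\end{itemize}
\end{theorem}
\begin{proof}
(i) If there are $N+2$ common points, the rates agree at $N+1$ times. By Lemma 1, $\varphi-\tilde\varphi$ has $N$ positive zeros besides $0$, so $\varphi=\tilde\varphi$. Uniqueness for (\ref{sys}) then makes the curves equal. On the other hand, Theorem 1(A) gives a different curve through the same $N+1$ points for each $a_0>d_1$.

(ii) A curve that fits such a record is decelerating, so uniqueness follows from (i). We may take $x(0)=0$. For $N=1$ we have $a=a_0e^{-b_1\tau}$. The ratio $d_2/d_1$ passes continuously from $1$ to $0$ as $b_1$ runs over $(0,\infty)$, and $a_0$ then adjusts $d_1$.

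For $N=2$, the function $v=1/a$ satisfies $v'=b_1v+b_2$. The decelerating curves are therefore
\[
v(\tau)=v_0+cE(\tau),\qquad E(\tau)=\int_0^\tau e^{b_1s}\,ds,\qquad v_0>0,\quad c>0,\quad b_1\in\mathbb R .
\]
The map $(v_0,c,b_1)\mapsto(d_1,d_2,d_3)$ is continuous and injective, so its image is open by invariance of domain. It suffices to show that the image is closed in the cone $d_1>d_2>d_3>0$.

Take a sequence whose data converge in this cone. We have $1/d_1<v(\tau_1)<v(\tau_2)<1/d_3$, and
\[
v(\tau)=v_0+\bigl(v(\tau_2)-v_0\bigr)\frac{E(\tau)}{E(\tau_2)} .
\]
If $b_1\to-\infty$ along a subsequence, the last ratio tends to $1$ uniformly on $[\tau_1,\tau_3]$, and $d_2-d_3\to0$. If $b_1\to+\infty$, it tends to $0$ for each $\tau<\tau_2$. Then $v_0$ stays away from zero, because $v(\tau_1)$ does, and $d_1-d_2\to0$ by bounded convergence. Both conclusions are excluded.

So $b_1$ is bounded, and hence so are $v_0$ and $c$. If $v_0\to0$ along a subsequence, the bound $v(\tau)\le v_0+C\tau$ forces $d_1\to\infty$. If $v_0$ stays away from zero and $c\to0$, then $d_1-d_2\to0$. Thus a subsequence converges to admissible parameters, and these have the limiting data.

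For $N\ge3$, let $X(\tau)=\sqrt\tau$. Its rate $A=X'$ satisfies $A'=-2A^3$ for $\tau>0$. Take the record with $x_j=X(\tau_j)$ for $j\ge1$ and any $x_0\le0$. Its mean rates are positive and strictly decreasing. Suppose that a curve $x$ of U$N$ fits it. The difference $x-X$ is nonpositive at $0$, initially decreases, and vanishes at $\tau_1$, so it has a minimum inside $I_1$. By Rolle's theorem it also has a critical point in each later interval. Thus $a=A$ at $N+1$ positive times, and Lemma 1 gives $\varphi=2a^3$. Then $a=A$ for all $\tau>0$, which contradicts the finiteness of $a(0)$.
\end{proof}

So the class that contains logistic and West-type growths has a special position. It is the highest class that fits every admissible record with as many sizes as there are parameters, when no rate is prescribed.

Next we ask how well U$N$ describes an entire curve. Fix $a_0>0$ and $T<\infty$. Let $\mathcal C$ be the set of concave functions $x$ on $[0,T]$ with $x(0)=0$ and with all difference quotients in $[0,a_0]$. No smoothness is assumed. Put
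\[
\mathcal E_N=\sup_{x\in\mathcal C}\ \inf_X\ \max_{0\le\tau\le T}|x(\tau)-X(\tau)| ,
\]
where $X$ runs over the logarithms of the decelerating U$N$ curves with $X(0)=0$ and $X'(0)=a_0$. This is the worst-case error in the logarithm of the size.

\begin{theorem}
For every $N\ge1$,
\begin{equation}
\frac{a_0T}{4(N+4)^2}\le\mathcal E_N\le\frac{2a_0T}{N^2} .
\end{equation}
The lower bound remains true if $X(0)$ and $X'(0)$ are left free.
\end{theorem}
\begin{proof}
For the upper bound we may assume that $x'$ is continuous and decreases strictly from $a_0$ to $0$, since such functions are uniformly dense in $\mathcal C$. We balance the choice of times as in approximation with free knots \cite{DeVore}, defining $\tau_j$ by
\[
\frac{\tau_j}{T}+1-\frac{x'(\tau_j)}{a_0}=\frac{2j}{N},\qquad j=0,\dots,N .
\]
The resulting data lie in the set $D$ of Theorem 1(A). Let $X$ be the curve that fits them, and put $d_0=a_0$ and $d_{N+1}=0$.

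On $I_j$, the functions $x$ and $X$ are concave, have the same end values, and have slopes in $[d_{j+1},d_{j-1}]$. A concave function on an interval of length $h$, with slopes in $[p,q]$, exceeds its chord by an amount between $0$ and $h(q-p)/4$. Write $\tau_j-\tau_{j-1}=\eta T$, so that $\eta\le2/N$. The slope $x'$ falls by $a_0(2/N-\eta)$ on $I_j$ and by at most $2a_0/N$ on each neighbouring interval. Hence, on $I_j$,
\[
|x-X|\le\frac{\eta T}{4}\,(d_{j-1}-d_{j+1})\le\frac{a_0T}{4}\,\eta\Bigl(\frac6N-\eta\Bigr)\le\frac{2a_0T}{N^2} .
\]

For the lower bound, put $M=N+4$, $t_i=iT/M$ and $Q(\tau)=a_0(\tau-\tau^2/2T)$. Let $x^+$ be the polygon that interpolates $Q$ at the end points and at the $t_i$ with even $i$. Define $x^-$ in the same way with odd $i$. Both belong to $\mathcal C$, and
\[
x^+(t_i)-x^-(t_i)=(-1)^i\Delta,\qquad \Delta=\frac{a_0T}{2M^2},\qquad 1\le i\le M-1 .
\]
Suppose that decelerating curves $X^\pm$ of U$N$ approximate $x^\pm$ with errors less than $\Delta/2$. Then $X^+-X^-$ alternates strictly in sign at $N+3$ points. The two curves are distinct and have $N+2$ common points, contrary to Theorem 2(i). So $\mathcal E_N\ge\Delta/2$.
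\end{proof}

Finally we consider the prediction of the environment from early measurements. Let the true growth follow a law with carrying capacity $K>1$,
\begin{equation}\label{law}
\frac{dy}{d\tau}=y\,g(y/K),\qquad y(0)=1 ,
\end{equation}
where $g$ is of class $C^{N+1}$ on $[1/K,1]$, $g'<0$ and $g(1)=0$. This law has the form (\ref{sys}) with $a_0=g(1/K)$ and $\varphi_*=a\psi_*$, where
\[ \psi_*(g(u))=-u\,g'(u) . \]
The function $\psi_*$ is positive and of class $C^N$ on $[0,a_0]$, and (\ref{Lint}) holds for it with $L=\ln K$.

Measure $y$ at any $N$ positive times, the last being $T<\infty$. Let $y_N$ be the unique U$N$ curve that Theorem 1(A) assigns to these data. Denote its polynomial by $\varphi_N=a\psi_N$, its rate by $a_N$, and its limit by $K_N\le\infty$. Put
\[
\mu=\min_{[0,a_0]}\psi_*,\qquad \rho_N=\frac{a_0^N}{N!}\max_{[0,a_0]}|\psi_*^{(N)}| .
\]

\begin{theorem}
For every choice of the times, the following hold.
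\begin{itemize}
\item[(i)] $|\psi_N-\psi_*|\le\rho_N$ on $[0,a_0]$. If $\rho_N<\mu$, then $K_N$ is finite and
\[ |\ln K_N-\ln K|\le\frac{\rho_N}{\mu-\rho_N}\,\ln K . \]
\item[(ii)] If $(-1)^N\psi_*^{(N)}>0$ on $[0,a_0]$, then $y_N(\tau)>y(\tau)$ for all $\tau>T$, and $K_N>K$. If $(-1)^N\psi_*^{(N)}<0$ there, both inequalities are reversed.
\end{itemize}
\end{theorem}
\begin{proof}
As in the proof of injectivity, the rates $a$ and $a_N$ agree at $0$ and at times $s_j\in I_j$. By Lemma 1, $\psi_N=\psi_*$ at $N$ distinct points $\alpha_1,\dots,\alpha_N$ of $(a(s_N),a_0)$. Since $\psi_N$ has degree at most $N-1$, it is the Lagrange interpolant of $\psi_*$ at these points. For each $a\in[0,a_0]$ there is thus a $\xi\in[0,a_0]$ with
\begin{equation}\label{rem}
\psi_*(a)-\psi_N(a)=\frac{\psi_*^{(N)}(\xi)}{N!}\prod_{i=1}^N(a-\alpha_i).
\end{equation}
This gives the first bound in (i). If $\rho_N<\mu$, then $\psi_N\ge\mu-\rho_N>0$ on $[0,a_0]$, and
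\[ \Bigl|\frac1{\psi_N}-\frac1{\psi_*}\Bigr|\le\frac{\rho_N}{\mu-\rho_N}\,\frac1{\psi_*} . \]
Integration and (\ref{Lint}) complete the proof of (i).

For (ii), let $(-1)^N\psi_*^{(N)}>0$. By (\ref{rem}), $\varphi_*>\varphi_N$ on $(0,a(s_N)]$. So $a_N-a$ has a positive derivative at each of its zeros in $[s_N,\infty)$, and $s_N$ is one of them. It follows that $a_N>a$ for $\tau>s_N$. The function $\ln(y_N/y)$ is then strictly increasing after $s_N$, and it vanishes at $T$. This proves the claim. The other sign is treated in the same way.
\end{proof}

Suppose that $\psi_*$ is holomorphic and bounded by $B$ within a distance $R>a_0$ of $[0,a_0]$. Cauchy's estimate gives $\rho_N\le B(a_0/R)^N$. The predicted carrying capacity then converges geometrically to the true one, wherever the times of measurement are placed.

As an example of (ii), take the food-limited law of Smith \cite{Smith}, which is (\ref{law}) with $g(u)=r(1-u)/(1+cu)$ and $r,c>0$. Direct substitution gives
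\[
\psi_*(a)=\frac{(r-a)(r+ca)}{r(1+c)} .
\]
Since $\psi_*''<0$, the U2 curve fitted to two measurements always underestimates $K$. The U3 curve fitted to three measurements recovers the law exactly.

\section{Conclusions}
The phenomenological identity of logistic and West-type growths is one case of a general correspondence. Given the initial conditions, the decelerating laws of U$N$ correspond one to one to all records of $N$ measurements with positive and decreasing mean specific growth rates. The correspondence persists when the saturation level is prescribed by the environment, and it extends to involution. No condition on the times of measurement is needed, and the coefficients depend analytically on the data. Without the initial rate, uniqueness holds in every class, while existence holds for all records only in U1 and U2. Entire log-concave curves are described with a worst-case error of exact order $N^{-2}$, and the error in the predicted carrying capacity is controlled by the $N$-th derivative of $\psi_*$.

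These results concern exact data and a constant environment. We have not estimated how the sensitivity to noise grows with $N$. They do have one immediate consequence for applications. An exact fit of U$N$ to $N$ measurements shows only that the mean specific growth rates are positive and decreasing. Evidence for a particular mechanism has to come from the values of the coefficients, such as $b_2=-1$ or $b_2=1/4$, or from further measurements.

\end{document}
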